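\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rado}{Triangulation Theorem}
\newtheorem*{domination}{Domination Theorem}
\newtheorem*{novikov}{Novikov Theorem}
\newtheorem*{kervaire}{Kervaire Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\title{Computable Triangulation of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
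A closed manifold can be handed to an algorithm as a bare metric space: a dense sequence of points, together with the distances between them. Harrison-Trainor and Melnikov proved that a triangulation of a surface can be recovered from these data with finitely many Turing jumps. We show that two jumps suffice for every triangulable closed manifold of dimension at least two, and that this is optimal. For surfaces we also determine exactly which oracles compute a triangulation.
\end{abstract}

\maketitle

\section{Introduction}

The classification of surfaces rests on a theorem of Rad\'o:

\begin{rado}
For every closed surface $X$ there exist a finite polyhedron $M$ and a homeomorphism
$$h:M\to X.$$
\end{rado}

\noindent
We call $h$ a \emph{triangulation} of $X$. Closed $3$-manifolds, and closed smooth manifolds of any dimension, have triangulations as well. The proofs start from an atlas. A space obtained as a limit, however, usually comes with a metric and without any charts. This leads to the following question:

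\medskip
\noindent
{\sl Suppose that we can compute the distances between the points of a dense sequence in a triangulable closed manifold. How much more must we know in order to compute a triangulation?}

\medskip
\noindent
Harrison-Trainor and Melnikov \cite{HTM} showed that for a surface a finite iterate of the Halting Problem is enough. Their construction uses more than twenty jumps. It left open the exact number of jumps, as well as the case of dimension three and higher. (See also \cite{BS}, where it is observed that their argument seems to rely on an arithmetic form of the Schoenflies Theorem.) We settle both points: in every dimension $n\ge2$ the answer is the second jump $\zero''$.

Our approach comes from the computable Carath\'eodory theory of Binder, Rojas and Yampolsky \cite{BRY}. They showed that the computability of the boundary extension of a computable Riemann map is decided by one function of one variable, which bounds the size of the piece cut off by a small crosscut. They also showed how to hide the Halting Problem in such a modulus, by means of fjords too thin to be seen in the Hausdorff metric. We use both ideas. We find moduli which control the computability of a triangulation, and count the jumps needed to obtain them. Suitable fjords then show that the count is exact.

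The background on computability is in \S\ref{sec:comp}, and the moduli are introduced in \S\ref{sec:moduli}. The results are stated in \S\ref{sec:results}. The topological theorems which we quote are collected in \S\ref{sec:top}, and \S\ref{sec:proofs} contains the proofs.

Several other ingredients have a history. Computable arcs without a computable injective parametrization appear in \cite{Mil,GLM}. The use of controlled topology to pass from approximate equivalences to homeomorphisms is familiar from the finiteness theorems of Riemannian geometry \cite{GPW}. Novikov's homology spheres were applied to geometric problems by Nabutovsky and Weinberger, see \cite{Wein}.

\section{Introduction to Computability}\label{sec:comp}

\subsection{Oracles and jumps}
We write $\zero'$ for the Halting Problem, $\zero''$ for its jump, and so on. A relation is \emph{semi-decidable} if some algorithm halts exactly when it holds. The oracle $\zero'$ decides all semi-decidable relations. The oracle $\zero''$ decides the relations $\forall k\,R$ with $R$ semi-decidable, and so it semi-decides the relations $\exists l\,\forall k\,R$.

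Let $W_e$ be the $e$-th computably enumerable set, enumerated with finitely many elements at each stage. The set $\{e: W_e\text{ is finite}\}$ is Turing equivalent to $\zero''$. All the positive statements below remain true relative to an arbitrary oracle.

\subsection{Computable metric spaces}
A \emph{computable metric space} is a complete metric space with a dense sequence of \emph{ideal points} $s_i$, such that the distances $d(s_i,s_j)$ are uniformly computable. It is \emph{computably compact} if a finite $2^{-k}$-net of ideal points can be computed from $k$. A map is \emph{computable} if its values can be approximated algorithmically from approximations of the argument. We use the following standard facts, see \cite[\S2]{BRY} and \cite{DM}.

\begin{enumerate}
\item[(C1)] The minimum and the maximum of a computable real function on a computably compact space are computable. In particular, we can semi-decide whether the function is everywhere positive.
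\item[(C2)] A computable map on a computably compact space has a computable modulus of uniform continuity and a computably compact image. If it is injective, then its inverse is computable.
\item[(C3)] Every compact computable metric space is computably compact relative to $\zero'$.
\end{enumerate}

All our closed manifolds are connected, and all polyhedra are finite and have rational vertices. A \emph{computable copy} of a closed manifold is a computable metric space homeomorphic to it. Nothing is assumed about the homeomorphism.

Let $E=\ell^2$. For a compact computable metric space $X$, the map
$$x\mapsto\big(2^{-i}\min(d(x,s_i),1)\big)_i$$
is an embedding into $E$ which is computable in both directions. We therefore regard all our spaces as subsets of $E$, and write $|x-y|$ for the distance. The open $\eta$-neighborhood of $X$ in $E$ is denoted by $N_\eta(X)$. A closed manifold $X\subset E$ is a retract of one of its neighborhoods. By compactness, the retraction moves the points of $N_\eta(X)$ by a distance which tends to $0$ with $\eta$.

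\subsection{Spaces of maps}
Let $Y$ be computably compact. The space $C(Y,E)$, with the supremum norm $\|\cdot\|$, has a dense sequence $(g_i)$ of uniformly computable maps. Indeed, take the maps with finitely many non-zero coordinates, each a rational polynomial in the distances to ideal points. By (C1), the numbers $\|g_i-g_j\|$ are uniformly computable.

A set $Z\subset C(Y,E)$ is \emph{lower-computable} if the relation $\dist(g_i,Z)<r$ is semi-decidable in $i$ and the rational number $r$. A non-empty closed lower-computable set contains a dense sequence of uniformly computable points \cite[\S2]{BRY}.

Let $H(Y,X)\subset C(Y,E)$ be the set of homeomorphisms of $Y$ onto $X$. The next lemma is an instance of the effective Baire Category Theorem.

\begin{lem}\label{baire}
If $H(Y,X)$ is non-empty and lower-computable, then it contains a computable map.
\end{lem}

\begin{proof}
We search successively for balls $B_k=B(g_{i_k},r_k)$ which meet $H(Y,X)$ and satisfy
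\begin{equation}\label{eq:nested}
\begin{gathered}
r_k<2^{-k},\qquad \|g_{i_k}-g_{i_{k-1}}\|+r_k<r_{k-1},\\
|g_{i_k}(y)-g_{i_k}(y')|>2r_k\quad\text{whenever }|y-y'|\ge2^{-k}.
\end{gathered}
\end{equation}
These conditions are semi-decidable by (C1). The search never fails: $B_{k-1}$ contains a homeomorphism, and any sufficiently small ball containing it will do for $B_k$. The limit $g$ of the centers is computable and lies in every $B_k$. It is injective by \eqref{eq:nested}. It is a uniform limit of maps with image $X$, so its image is $X$.
\end{proof}

\begin{lem}\label{maps}
If $X$ is a computable copy of a closed manifold, then $C(Y,X)$ is lower-computable relative to $\zero''$.
\end{lem}

\begin{proof}
We claim that $\dist(g_i,C(Y,X))<r$ if and only if there is a rational $r'<r$ such that
$$\forall k\ \exists j\quad \|g_j-g_i\|<r'\ \text{ and }\ g_j(Y)\subset N_{2^{-k}}(X).$$
For necessity, approximate a map into $X$ by the maps $g_j$. For sufficiency, take $k$ large and compose $g_j$ with a neighborhood retraction onto $X$.

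The inclusion $g_j(Y)\subset N_{2^{-k}}(X)$ holds exactly when finitely many balls of radius $2^{-k}$ about ideal points of $X$ cover $g_j(Y)$. It is semi-decidable by (C1), so the whole condition has the form $\exists\forall R$ with $R$ semi-decidable.
\end{proof}

\section{Moduli of a manifold}\label{sec:moduli}

A \emph{modulus} is a function from the positive rationals to the positive rationals.

\subsection{Local connectivity}

\begin{defn}
A modulus $m$ with $m(\eps)\le\eps$ is a \emph{modulus of local connectivity} of $X$ if any two points at distance less than $m(\eps)$ lie in a connected subset of $X$ of diameter less than $\eps$. It is a \emph{modulus of local simple connectivity} if every loop of diameter less than $m(\eps)$ contracts within a subset of $X$ of diameter less than $\eps$.
\end{defn}

By (C2), on a computably compact space the existence of a computable modulus of either kind is unaffected by the embedding into $E$.

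\begin{prop}\label{necessary}
Let $M$ be a polyhedron. If an oracle $A$ computes a homeomorphism $h:M\to X$, then $X$ is computably compact relative to $A$, and $A$ computes moduli of both kinds for $X$.
\end{prop}

\begin{proof}
A polyhedron is a Lipschitz neighborhood retract of Euclidean space. It therefore has moduli of both kinds which are linear for small $\eps$. By (C2), the oracle $A$ computes nets in $X$, and moduli of uniform continuity of $h$ and $h^{-1}$. The latter carry the moduli of $M$ over to $X$.
\end{proof}

\begin{prop}\label{lcjump}
If $X$ is computably compact and locally connected, then $\zero'$ computes a modulus of local connectivity of $X$.
\end{prop}

\begin{proof}
Call a pair of rationals $0<\delta\le\eps$ \emph{refuted} if some ideal points $s,s'$ with $|s-s'|<\delta$ lie in different components of the compact set $\{x\in X:|x-s|\le\eps\}$. This happens exactly when the set is covered by two finite families of rational balls about ideal points, the first covering $s$ and the second covering $s'$, such that the centers of balls from different families are farther apart than the sum of the radii. Thus being refuted is semi-decidable.

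A compact locally connected space is uniformly locally connected. Hence for each $\eps$ some pair $(\eps,\delta)$ is not refuted, and $\zero'$ finds one. Let $|x-x'|<\delta$. We can join $x$ and $x'$, by connected sets of diameter less than $\eps$, to ideal points $s$ and $s'$ with $|s-s'|<\delta$. Then $x$ and $x'$ lie in a connected set of diameter less than $4\eps$, and we put $m(4\eps)=\delta$.
\end{proof}

\subsection{The Ferry modulus}
A continuous map $g$ on $Y$ is a \emph{$\delta$-map} if $g(y)=g(y')$ implies $|y-y'|<\delta$. For compact $Y$ this is an open condition on $g$. It is semi-decidable when $Y$ is computably compact and $g$ is computable: apply (C1) to $\max(\delta-|y-y'|,\,|g(y)-g(y')|)$.

The following modulus takes over the role of the Carath\'eodory modulus of \cite{BRY}. It says how far a map which only identifies nearby points can be from a homeomorphism.

\begin{defn}
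Let $Y$ be a closed manifold. A pair $(\eps,\delta)$ is \emph{admissible} if for every $\delta$-map $g:Y\to Y$ there is a homeomorphism $k:Y\to Y$ with $\|k\circ g-\id\|<\eps$. A \emph{Ferry modulus} of $Y$ is a modulus $\delta(\eps)$ such that all the pairs $(\eps,\delta(\eps))$ are admissible.
\end{defn}

Fix a rational $\eps_0>0$ such that every self-map of $Y$ within $\eps_0$ of the identity is homotopic to the identity. Such a map has mod $2$ degree one, and is onto.

\begin{lem}\label{transfer}
Let $(\eps,\delta)$ be admissible, with $\eps\le\eps_0$. Let $X$ be homeomorphic to $Y$, and let $g:Y\to X$ be a $\delta$-map. Then there is a homeomorphism $h:Y\to X$ with the following property: for every $y'\in Y$ there is $y\in Y$ such that
$$|y-y'|<\eps\quad\text{and}\quad h(y')=g(y).$$
\end{lem}

\begin{proof}
Composing $g$ with any homeomorphism $X\to Y$ gives a $\delta$-map of $Y$ to itself. So there is a homeomorphism $k:X\to Y$ with $\|k\circ g-\id\|<\eps$. The map $k\circ g$ is onto. Put $h=k^{-1}$, and choose $y$ with $k(g(y))=y'$.
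\end{proof}

\section{Statements of the main results}\label{sec:results}

In this section $M$ is a polyhedron which is a closed topological manifold of dimension $n\ge2$. A \emph{triangulation} of a copy $X$ of $M$ is a homeomorphism $M\to X$. By (C2), an oracle which computes a triangulation also computes its inverse.

For surfaces, the necessary conditions of Proposition \ref{necessary} are sufficient:

\begin{thm}\label{main1}
Let $n=2$, and let $X$ be a computable copy of $M$. An oracle $A$ computes a triangulation of $X$ if and only if $X$ is computably compact relative to $A$ and $A$ computes a modulus of local connectivity of $X$.
\end{thm}

\noindent
Together with Proposition \ref{lcjump} and (C3), this gives:

\begin{cor}\label{cor1}
Every computably compact closed surface has a triangulation computable from $\zero'$. Every computable copy of a closed surface has a triangulation computable from $\zero''$.
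\end{cor}

\noindent
The second bound does not depend on the dimension:

\begin{thm}[{\bf Two jumps suffice}]\label{main2}
Every computable copy of $M$ has a triangulation computable from $\zero''$.
\end{thm}

\begin{cor}\label{cor2}
\begin{enumerate}
\item Any two computable copies of $M$ are related by a homeomorphism computable from $\zero''$.
\item The set of programs which describe a computable copy of $M$ is $\Sigma^0_5$.
\item Any two computable copies of an arbitrary closed topological manifold of dimension at least two, triangulable or not, are related by a homeomorphism computable from $\zero^{(5)}$.
\end{enumerate}
\end{cor}

\noindent
The bounds in Corollary \ref{cor1} and Theorem \ref{main2} are attained for every $M$:

\begin{thm}[{\bf Sharpness}]\label{main3}
\begin{enumerate}
\item There is a computably compact copy of $M$ such that every oracle which computes a triangulation of it computes $\zero'$.
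\item There is a computable copy of $M$ such that every oracle which computes a triangulation of it computes $\zero''$.
\end{enumerate}
\end{thm}

\noindent
For surfaces, computable compactness thus saves one jump. In high dimensions it saves nothing:

\begin{thm}\label{main4}
If $n\ge6$, then there is a computably compact copy of $M$ such that every oracle which computes a triangulation of it computes $\zero''$.
\end{thm}

\noindent
In view of Proposition \ref{lcjump}, the criterion of Theorem \ref{main1} fails for $n\ge6$. We do not know whether $\zero'$ suffices for computably compact copies in dimensions $3$, $4$ and $5$. We also make no claim that the bounds in parts (2) and (3) of Corollary \ref{cor2} are optimal.

\section{Preliminaries from Geometric Topology}\label{sec:top}

\subsection{Maps with small fibers}
We quote the following theorem of Ferry \cite{Fer}.

\begin{domination}
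Let $Y$ be a closed manifold of dimension $n\ge3$, with a metric. For every $\eps>0$ there is $\gamma>0$ with the following property. If $Z$ is a closed connected $n$-manifold, and $f:Z\to Y$ and $g:Y\to Z$ are maps with $f\circ g$ within $\gamma$ of the identity, then $f$ is within $\eps$ of a homeomorphism.
\end{domination}

\noindent
Ferry derives it for $n\ge5$ from the $\alpha$-Approximation Theorem of Chapman and Ferry \cite{CF}. The extension to $n=4$ is due to Ferry and Weinberger \cite{FW}. The extension to $n=3$ is due to Jakobsche \cite{Jak}, given the Poincar\'e Conjecture proved by Perelman \cite{MT}. The consequence which we need is classical:

\begin{prop}\label{ferry}
Every closed manifold $Y\subset E$ of dimension $n\geq3$ has a Ferry modulus.
\end{prop}

\begin{proof}
Let $g:Y\to Y$ be a $\delta$-map. Cover $g(Y)$ by finitely many open sets $U_a$ whose preimages are non-empty and have diameter less than $\delta$. Choose $y_a\in g^{-1}(U_a)$ and a subordinate partition of unity $(\varphi_a)$ on $g(Y)$. Then $|\sum\varphi_a(g(y))y_a-y|<\delta$ for all $y$.

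Composing $\sum\varphi_ay_a$ with a neighborhood retraction, we get $f:g(Y)\to Y$ such that $\|f\circ g-\id\|$ tends to $0$ with $\delta$, uniformly in $g$. For small $\delta$ the map $f\circ g$ is homotopic to the identity, so the \v Cech group $\check H^n(g(Y);\ZZ/2)$ is non-zero. Hence $g(Y)=Y$. The Domination Theorem now allows us to replace $f$ by a nearby homeomorphism.
\end{proof}

\subsection{Graphs on surfaces}
Let $M$ be a polyhedral closed surface, and let $K$ be an iterated barycentric subdivision of $M$, subdivided at least once. Every $3$-cycle in the $1$-skeleton of $K$ then bounds a triangle of $K$. A vertex and an edge are \emph{incident} if the vertex is an endpoint of the edge.

\begin{lem}\label{graph}
Let $X$ be homeomorphic to $M$. Suppose that a non-empty connected open set $O_\sigma\subset X$ is given for each vertex and each edge $\sigma$ of $K$. Suppose also that, for $\sigma\neq\sigma'$, the sets $O_\sigma$ and $O_{\sigma'}$ meet exactly when $\sigma$ and $\sigma'$ are incident. Then there is a homeomorphism $k:M\to X$ such that
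$$k(v)\in O_v\quad\text{and}\quad k(e)\subset O_u\cup O_e\cup O_v$$
for every vertex $v$ and every edge $e=uv$.
\end{lem}

\begin{proof}
Give $X$ any piecewise linear (PL) structure. For each edge $e=uv$ choose a PL arc in $O_e$ from a point of $O_u$ to a point of $O_v$. For each vertex $v$ choose a PL tree $T_v\subset O_v$ containing the corresponding endpoints. Shorten the arcs so that they meet the trees only at their ends. A thin regular neighborhood of $T_v$ is a disk in $O_v$ which meets each adjacent arc in an initial segment. Replace these segments by radii of the disk. We obtain a PL embedding $k$ of the $1$-skeleton of $K$ with the required inclusions.

Let $K$ have $n_0$ vertices, $n_1$ edges and $n_2$ triangles, so that $2n_1=3n_2$. Remove from $X$ an open regular neighborhood of the embedded graph. The remaining pieces are compact surfaces with boundary. Their Euler characteristics add up to
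$$\chi(X)-(n_0-n_1)=n_2.$$
Each piece has characteristic at most one, with equality only for a disk. So there are at least $n_2$ pieces.

On the other hand, each boundary circle follows a closed walk without backtracking in a simple graph, and such a walk has length at least three. The total length of the walks is $2n_1=3n_2$. So there are at most $n_2$ boundary circles.

It follows that there are exactly $n_2$ faces, and each is a disk bounded by a $3$-cycle. No two faces have the same boundary, since their closures would then make up all of $X$. The faces therefore correspond bijectively to the triangles of $K$, and we extend $k$ over each triangle by coning.
\end{proof}

\subsection{Homology spheres}
The next two results are used only for Theorem \ref{main4}. For the first, see \cite[\S10]{VKF} and \cite{CL}; for the second, see \cite{Ker}.

\begin{novikov}
Let $d\ge5$, and let $S$ be a computably enumerable set. There is a computable sequence of PL homology $d$-spheres $\Sigma_j$ such that $\Sigma_j$ is PL homeomorphic to the standard sphere if $j\in S$, and is not simply connected if $j\notin S$.
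\end{novikov}

\begin{kervaire}
Every PL homology sphere of dimension $d\ge5$ bounds a compact contractible PL manifold.
\end{kervaire}

\noindent
Such a manifold can be found by exhaustive search. Indeed, being a PL manifold, being contractible, and having a given boundary up to PL homeomorphism all have finite simplicial certificates.

We also use a consequence of the $h$-Cobordism Theorem \cite{RS}: a compact contractible PL manifold of dimension at least six, whose boundary is a sphere, is a ball. By coning, any identification of its boundary with the boundary of another ball extends to a homeomorphism of the balls.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main1}}
Necessity is Proposition \ref{necessary}. For the converse we work relative to $A$. Thus $X$ is computably compact, and has a computable modulus of local connectivity $m$. By Lemma \ref{baire}, it is enough to show that $H(M,X)$ is lower-computable.

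Let $r>0$ be rational. A \emph{scaffold of size $r$} consists of a subdivision $K$ as in Lemma \ref{graph}, a positive rational $\eps<r$, and a finite non-empty set $F_\sigma$ of ideal points of $X$ for each vertex and each edge $\sigma$ of $K$. We require that:
\begin{enumerate}
\item[(S1)] $\diam F_\sigma<r$, and any two points of $F_\sigma$ are joined by a chain in $F_\sigma$ with steps shorter than $m(\eps)$;
\item[(S2)] the lists $F_\sigma$ and $F_{\sigma'}$ have a common entry if $\sigma$ and $\sigma'$ are incident, and $\dist(F_\sigma,F_{\sigma'})>2\eps$ for all other pairs $\sigma\ne\sigma'$;
\item[(S3)] every point of $X$ is at distance less than $m(r)$ from $F_v$ for some vertex $v$.
\end{enumerate}
These conditions are semi-decidable. We write $x_v$ for the first point of $F_v$, and $\operatorname{St}(v)$ for the union of the closed triangles at $v$.

\begin{lem}\label{scaffold}
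For every scaffold of size $r$ there is a homeomorphism $k:M\to X$ such that $|k(z)-x_v|<16r$ for all vertices $v$ and all $z\in\operatorname{St}(v)$.
\end{lem}

\begin{proof}
By (S1), the set $F_\sigma$ lies in a single component $O_\sigma$ of $X\cap N_\eps(F_\sigma)$. This component is open in $X$ and has diameter less than $3r$. By (S2), Lemma \ref{graph} applies. Let $k$ be the homeomorphism which it provides.

Let $T$ be a triangle of $K$ with a vertex $v$. The six sets $O_\sigma$ attached to the vertices and edges of $T$ form a cyclic chain. Their union has diameter less than $12r$, and contains both $k(\partial T)$ and $x_v$.

It remains to bound the face cut off by the small curve $k(\partial T)$. Let $z\in T$. By (S3), the point $k(z)$ is joined to some $F_u$ by a connected set of diameter less than $r$. Adding $O_u$, we get a connected set of diameter less than $4r$ which contains $k(z)$ and $k(u)$. Since $u$ is not in the interior of $T$, this set meets $k(\partial T)$. Hence $|k(z)-x_v|<4r+12r$.
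\end{proof}

We claim that $\dist(g_i,H(M,X))<t$ if and only if there is a scaffold, of some size $r$, such that
\begin{equation}\label{eq:fit}
|g_i(z)-x_v|<t-16r\quad\text{for all }v\text{ and all }z\in\operatorname{St}(v).
\end{equation}
This condition is semi-decidable, so the claim will finish the proof. Sufficiency follows from Lemma \ref{scaffold}.

Conversely, let $h\in H(M,X)$ satisfy $\|h-g_i\|<t$. Choose $r$ with $17r<t-\|h-g_i\|$. Take $K$ so fine that every set $h(\operatorname{St}(v))$ has diameter less than $m(r)/2$. Choose disjoint small closed disks $D_v\subset\operatorname{St}(v)$ about the vertices, each meeting the incident edges in initial segments and missing the other edges. For an edge $e$, let $D_e$ be the closed subarc of $e$ between the two disks at its ends.

Two of the continua $h(D_\sigma)$ meet exactly when their indices are incident. Choose $\eps<r$ so that the disjoint ones are more than $4\eps$ apart. Let
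$$\eta=\tfrac14\min\big(m(\eps),m(r)\big).$$
Let $F_\sigma$ be a finite set of ideal points at Hausdorff distance less than $\eta$ from $h(D_\sigma)$. For each incident pair, include in both lists an ideal point near the intersection of the two continua. Then (S1)--(S3) hold. Moreover, $|h(z)-x_v|<r$ on $\operatorname{St}(v)$, which gives \eqref{eq:fit}. \qed

\subsection{Proof of Theorem \ref{main2}}
The case $n=2$ is contained in Corollary \ref{cor1}. For $n\geq3$ we prove a slightly more general statement.

\begin{prop}\label{general}
Let $Y$ be a computably compact closed manifold of dimension at least three. Suppose that $C(Y,Y)$ contains a dense sequence $(f_i)$ of uniformly computable maps. Then for every computable copy $X$ of $Y$ there is a homeomorphism $Y\to X$ computable from $\zero''$.
\end{prop}

\noindent
This applies to $Y=M$, since the simplicial maps between iterated barycentric subdivisions of $M$ are dense in $C(M,M)$.

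The definition of an admissible pair quantifies over homeomorphisms, so its arithmetic complexity is not evident. The main step is to remove that quantifier.

\begin{lem}\label{modjump}
Under the hypotheses of Proposition \ref{general}, the oracle $\zero''$ computes a Ferry modulus of $Y$.
\end{lem}

\begin{proof}
For rationals $0<\delta\le\eps\le\eps_0$, let $P(\eps,\delta)$ be the following statement:
\begin{quote}
for every $i$ such that $f_i$ is a $\delta$-map, and for every rational $\gamma>0$, there is $j$ such that $f_j$ is a $\gamma$-map and $\|f_j\circ f_i-\id\|<\eps$.
\end{quote}
This is a $\Pi^0_2$ statement, so $\zero''$ decides it.

If $(\eps,\delta)$ is admissible, then $P(\eps,\delta)$ holds: take for $f_j$ a close approximation of the homeomorphism $k$. By Proposition \ref{ferry}, for each $\eps\le\eps_0$ the oracle can therefore find $\delta$ satisfying $P(\eps,\delta)$. We show that the pair $(2\eps,\delta)$ is then admissible.

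Let $g:Y\to Y$ be any $\delta$-map. By compactness, there is $\eta\in(0,\eps_0)$ such that
\begin{equation}\label{eq:eta}
|g(x)-g(x')|<2\eta\ \Longrightarrow\ |x-x'|<\delta.
\end{equation}
Choose a $\delta$-map $f_i$ with $\|f_i-g\|<\eta$. By Proposition \ref{ferry}, there is a rational $\gamma$ such that $(\eta,\gamma)$ is admissible. We do not need to compute $\eta$ or $\gamma$.

Let $f_j$ be the $\gamma$-map given by $P(\eps,\delta)$. The composition $f_j\circ f_i$ is homotopic to the identity. Hence $f_i$ has mod $2$ degree one, and is onto. Let $h:Y\to Y$ be the homeomorphism obtained by applying Lemma \ref{transfer} to $f_j$ and the pair $(\eta,\gamma)$.

Fix $x\in Y$. There is $y$ with $|y-g(x)|<\eta$ and $h(g(x))=f_j(y)$. Write $y=f_i(x')$. Then $|g(x)-g(x')|<2\eta$, so $|x-x'|<\delta$ by \eqref{eq:eta}. Therefore
$$|h(g(x))-x|\le|f_j(f_i(x'))-x'|+|x'-x|<\eps+\delta\le2\eps.\qedhere$$
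\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Let $\delta(\eps)$ be the modulus from Lemma \ref{modjump}, and put
$$\osc(g,\eps)=\max\{|g(y)-g(y')|:\ |y-y'|\le\eps\}.$$
We claim that $\dist(g_i,H(Y,X))<r$ if and only if there are an index $j$ and positive rationals $s$ and $\eps\le\eps_0$ such that:
\begin{enumerate}
\item[(a)] $\dist(g_j,C(Y,X))<s$;
\item[(b)] $|g_j(y)-g_j(y')|>2s$ whenever $|y-y'|\ge\delta(\eps)$;
\item[(c)] $\|g_j-g_i\|+s+\osc(g_i,\eps)<r$.
\end{enumerate}

Suppose that these conditions hold. By (a), there is a map $g:Y\to X$ with $\|g-g_j\|<s$. By (b), it is a $\delta(\eps)$-map. For the homeomorphism $h$ of Lemma \ref{transfer}, and in the notation of that lemma,
$$|h(y')-g_i(y')|\le|g(y)-g_i(y)|+|g_i(y)-g_i(y')|\le s+\|g_j-g_i\|+\osc(g_i,\eps).$$
Thus $\|h-g_i\|<r$ by (c).

Conversely, let $h\in H(Y,X)$ satisfy $\|h-g_i\|<r$. Choose $\eps$ with $\osc(g_i,\eps)<r-\|h-g_i\|$. Since $h$ is injective, (a)--(c) hold for every sufficiently small $s$ and every $g_j$ with $\|g_j-h\|<s$.

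The oracle $\zero''$ semi-decides (a) by Lemma \ref{maps}, and it semi-decides (b) and (c) by Lemma \ref{modjump} and (C1). So $H(Y,X)$ is lower-computable relative to $\zero''$, and Lemma \ref{baire} applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor2}}
For (1), compose one triangulation with the inverse of the other.

For (2), the statement that a program describes a metric space with compact completion $X$ is $\Pi^0_3$. Given this, $X$ is homeomorphic to $M$ if and only if some algorithm with oracle $\zero''$ produces balls $B(g_{i_k},r_k)$ in $C(M,E)$ such that, for all $k$:
\begin{itemize}
\item the conditions \eqref{eq:nested} hold;
\item $g_{i_k}(M)\subset N_{r_k}(X)$;
\item the first $k$ ideal points of $X$ lie in $N_{r_k}(g_{i_k}(M))$.
\end{itemize}
Indeed, the balls constructed in the proof of Theorem \ref{main2} have these properties. Conversely, these properties force the limit of the centers to be a homeomorphism onto $X$. The condition is $\Sigma^0_3$ relative to $\zero''$, that is, $\Sigma^0_5$.

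For (3), surfaces are covered by (1), so assume that the dimension is at least three. Let $X$ and $Y$ be the two copies. By (C3) and Lemma \ref{maps} relative to $\zero'$, the closed set $C(Y,Y)$ is lower-computable relative to $\zero'''$. It therefore contains a dense sequence computable from $\zero'''$. Now apply Proposition \ref{general} relative to $\zero'''$. \qed

\subsection{Proof of Theorem \ref{main3}}\label{sec:fjords}
We adapt the fjords of \cite[\S6.4]{BRY}. After a rational affine change of coordinates, the cube $[0,1]^n$ lies in the interior of an $n$-simplex of $M\subset\RR^N$. We work in $\RR^N\times E$, identify $M$ with $M\times\{0\}$, and denote the first coordinate by $t$.

Fix a computable numbering $j=j(e,s)$ of the pairs of natural numbers by the positive integers, with $j>\max(e,s)$. Put
$$\ell_j=2^{-e},\qquad w_j=2^{-j-4},\qquad Q_j=[2^{-j},2^{-j}+w_j]\times[0,w_j]^{n-2}.$$
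The boxes $C_j=[0,\ell_j]\times Q_j$ are pairwise disjoint, and $w_j\le\ell_j/32$. For fixed $e$ they all have the same length, while their widths tend to zero.

A \emph{filling} of $C_j$ is the image $\Gamma_j$ of an embedding
$$\beta_j:C_j\to C_j\times\{u\in E:|u|\le w_j\}$$
which is the identity on $\partial C_j$. Its \emph{displacement} is $\|\beta_j-\id\|$. The \emph{flat} filling is $C_j$ itself. Given a filling of each box, we put
$$X=\Big(M\setminus\bigcup_j\Int C_j\Big)\cup\bigcup_j\Gamma_j.$$

\begin{lem}\label{filling}
Suppose that the displacements tend to zero. Then the map $\beta:M\to X$ which equals $\beta_j$ on $C_j$, and the identity elsewhere, is a homeomorphism. If dense sequences in the sets $\Gamma_j$ can be computed uniformly in $j$, then $X$ is a computable copy of $M$. If, moreover, the sets $\Gamma_j$ are uniformly computably compact, then $X$ is computably compact.
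\end{lem}

\begin{proof}
The map $\beta$ is a bijection. It is the uniform limit of the continuous maps obtained by using only finitely many $\beta_j$, so it is a homeomorphism. As ideal points we take the given sequences, together with the rational points of $M$ outside the open boxes.

Every filling contains $\partial C_j$, and so lies within Hausdorff distance $w_j$ of $C_j$. Thus flattening all fillings after the first $J$ changes $X$ by at most $w_J$ in the Hausdorff metric. This proves the last statement.
\end{proof}

\subsubsection*{The tentacle}
Drop the index $j$. Let $b\in C$ be the point with $t(b)=w$ over the center of $Q$, and let $D\subset\Int C$ be the closed ball of radius $w/4$ about $b$. Let $\mathbf e$ be the unit vector in the direction of $t$. For $c\in C$ put
$$\pi(c)=c+\frac{\ell}{2}\max\Big(0,\,1-\frac{4|c-b|}{w}\Big)\mathbf e,\qquad
u(c)=\dist(c,\partial C)\cdot(1,t(c))\in\RR^2\subset E.$$
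Then $\pi$ maps $\Int C$ into itself, and $|u|<w$. The map $(\pi,u)$ is injective: $u$ vanishes exactly on $\partial C$, it determines $t$ in the interior, and $\pi$ preserves the other coordinates. So $(\pi,u)$ defines a filling, which we call a \emph{tentacle}. Its displacement is at most $\ell$.

Suppose that $\Gamma_j$ is a tentacle. Its tip $\beta(b)$ has $t=w_j+\ell_j/2$, and is at distance less than $2w_j$ from a point of $\partial C_j$. A connected subset of $X$ containing both points must meet $\beta(\partial D)$, on which $t\le5w_j/4$. Such a subset has diameter greater than $\ell_j/4$. Hence every modulus of local connectivity $m$ of $X$ satisfies
\begin{equation}\label{eq:tentacle}
m(2^{-e-2})<2w_j<2^{-s}.
\end{equation}

\subsubsection*{Proof of (1)}
Put a tentacle in $C_{j(e,s)}$ if the $e$-th program halts at step $s$ exactly, and use the flat filling otherwise. There is at most one tentacle for each $e$, so the displacements tend to zero. By Lemma \ref{filling}, $X$ is a computably compact copy of $M$. By Proposition \ref{necessary} and \eqref{eq:tentacle}, an oracle which computes a triangulation of $X$ computes a bound on the running time of every halting program. It therefore computes $\zero'$.

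\subsubsection*{Proof of (2)}
Call a pair $(e,s)$ \emph{final} if a new element enters $W_e$ at stage $s$, and none enters later.

\begin{lem}\label{final}
Suppose that $A$ computes a function $\phi$ such that $s\le\phi(e)$ for every final pair $(e,s)$. Then $A$ computes $\zero''$.
\end{lem}

\begin{proof}
Given a program, we can find $e$ such that $W_e=\{0\}$ if the program halts, and $W_e=\emptyset$ otherwise. Running the enumeration of $W_e$ up to stage $\phi(e)$ decides which is the case. So $A$ computes $\zero'$. Next, an arbitrary $W_e$ is finite if and only if nothing enters it after stage $\phi(e)$, and this is a question for $\zero'$.
\end{proof}

We list a dense sequence in $\Gamma_j$, where $j=j(e,s)$, as follows. If nothing enters $W_e$ at stage $s$, we use the flat filling. Otherwise, fix a computable dense sequence of rational points $c_1,c_2,\dots$ in $\Int C_j$ whose second coordinates are pairwise distinct. We list the points $(\pi(c_i),u(c_i))$ of the tentacle, one at each stage, for as long as no further element enters $W_e$.

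If a further element does enter, then only finitely many points have been listed. Their projections $\pi(c_i)$ are distinct interior points of $C_j$, because $\pi$ preserves the second coordinate. Using bump functions with disjoint supports, we compute a continuous map $\tilde u:C_j\to\RR^2$ such that
$$\tilde u(\pi(c_i))=u(c_i)\text{ for the listed points},\qquad |\tilde u|\le w_j,\qquad \tilde u|_{\partial C_j}=0.$$
The graph of $\tilde u$ is a filling with displacement at most $w_j$, and it contains all the points listed so far. From then on we list a dense subset of this graph.

In the end, $\Gamma_j$ is a tentacle if $(e,s)$ is final, and has displacement at most $w_j$ otherwise. For each $e$ there is at most one final pair, so the displacements tend to zero. By Lemma \ref{filling}, $X$ is a computable copy of $M$. By Proposition \ref{necessary}, \eqref{eq:tentacle} and Lemma \ref{final}, every oracle which computes a triangulation of $X$ computes $\zero''$. \qed

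\subsection{Proof of Theorem \ref{main4}}
We keep the boxes of \S\ref{sec:fjords}. A filling can no longer be revised after we have begun to draw it. Instead, we use fillings whose fundamental groups conceal whether they are tame. Below, $c$ denotes constants which depend only on $n$.

The set of pairs which are not final is computably enumerable. The Novikov Theorem gives a computable sequence of homology $(n-1)$-spheres $\Sigma_j$, such that $\Sigma_{j(e,s)}$ is not simply connected if $(e,s)$ is final, and is the standard sphere otherwise. Fix $j$ and drop it from the notation.

Identify a top-dimensional simplex of $\Sigma$ with the cube $Q$ by a PL homeomorphism, and put $\Sigma^\circ=\Sigma\setminus\Int Q$. By the Kervaire Theorem, we can compute a contractible PL manifold $V$ with $\partial V=\Sigma$. Glue two copies $V_0,V_1$ of it to the ends of a cylinder, along $\{0\}\times\Sigma^\circ$ and $\{\ell\}\times\Sigma^\circ$:
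$$B=V_0\cup\big([0,\ell]\times\Sigma^\circ\big)\cup V_1.$$
The boundary of $B$ consists of $[0,\ell]\times\partial Q$ and two copies of $Q$. It is thus identified with $\partial C$. Since $\Sigma^\circ$ is connected and acyclic, the theorems of van Kampen and Mayer--Vietoris show that $B$ is contractible. Hence there is a homeomorphism $\psi:C\to B$ which is the identity on the boundary.

Choose a PL map $p:V\to Q$ which is the identity on $Q\subset\partial V$. This can be done effectively, since $Q$ is convex. Define $\pi:B\to C$ by
$$\pi=(0,p)\text{ on }V_0,\qquad \pi(t,a)=(t,p(a))\text{ on the cylinder},\qquad \pi=(\ell,p)\text{ on }V_1.$$
Realize $B$ as a polyhedron in a Euclidean space, and let $u(b)=\kappa\,\dist(b,\partial B)\cdot(1,b)\in E$, where $\kappa>0$ is a rational so small that $|u|\le w$. Then $(\pi,u)$ is injective, and $(\pi,u)\circ\psi$ defines a filling $\Gamma$ with displacement at most $c\ell$. The set $\Gamma=(\pi,u)(B)$ does not depend on $\psi$, and it is computably compact uniformly in $j$.

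Suppose that $(e,s)$ is not final. Then there is a PL homeomorphism $\theta:Q\to\Sigma^\circ$ which is the identity on the boundary, and we can choose $\psi$ more carefully. Put $\psi(t,z)=(t,\theta(z))$ for $w\le t\le\ell-w$. The two remaining parts of $B$ are contractible and are bounded by spheres. They are therefore balls, and $\psi$ extends over the two end slabs of $C$. With this choice the displacement is at most $cw$. As before, the displacements tend to zero, and Lemma \ref{filling} shows that $X$ is a computably compact copy of $M$.

Suppose now that $(e,s)$ is final. Since $\partial Q$ is simply connected, the quotient map $\Sigma^\circ\to\Sigma^\circ/\partial Q\cong\Sigma$ induces an isomorphism of fundamental groups, and these groups are non-trivial. Take an essential loop in $\{\ell/2\}\times\Sigma^\circ$, and let $\lambda$ be its image in $\Gamma$. Then $\diam\lambda\le cw$.

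Let $U=\{x\in X:0<t(x)<\ell\}$. The set $U\cap\Gamma$ is a copy of $(0,\ell)\times\Sigma^\circ$, and its frontier in $U$ is $(0,\ell)\times\partial Q$. Project $U\cap\Gamma$ onto $\Sigma^\circ/\partial Q$, and send the rest of $U$ to the base point. This defines a continuous map on $U$ which takes $\lambda$ to an essential loop. So $\lambda$ does not contract in $U$. In particular, it does not contract within any subset of $X$ of diameter less than $\ell/2$.

Consequently, every modulus of local simple connectivity $m$ of $X$ satisfies
$$m(2^{-e-1})\le c\,w_{j(e,s)}\le c\,2^{-s}$$
for all final pairs $(e,s)$. By Proposition \ref{necessary} and Lemma \ref{final}, every oracle which computes a triangulation of $X$ computes $\zero''$. \qed

\end{document}
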